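\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IH}{\mathbb{H}_{\IR}}
\newcommand{\calF}{\mathcal{F}}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{myproblem}{Problem}

\begin{document}
\title{The Turing Degrees of Julia Sets over the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We classify the Julia sets of semi-hyperbolic rational maps up to Turing equivalence in the Blum--Shub--Smale model. This class contains all hyperbolic and all postcritically finite maps. Two undecidable Julia sets from the class have the same degree if and only if an iterate of each map is semiconjugate to an iterate of the other, by a rational function or the complex conjugate of one.

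Semiconjugacy also describes reducibility itself, and here only the oracle has to be semi-hyperbolic. One case is left open: that of a Cantor set to be decided from an oracle containing an analytic arc. As a consequence, the Julia sets of $z^2+c$ for $0<c<1/4$ are pairwise incomparable solutions to Post's Problem over the reals.
\end{abstract}

\section{Introduction}
Can an oracle for one Julia set help to decide another?

Julia sets were among the first undecidable problems in the theory of real number computation. \textsc{Blum}, \textsc{Shub}, and \textsc{Smale} show in \cite[\S10]{BSS} that most of them are undecidable. Relative decidability over the reals goes back to Problem~10.2 of that same section, cf.\ \cite{CKM}. The resulting degrees were later studied by \textsc{Meer} and \textsc{Ziegler} \cite{MZ}, who solved Post's Problem by means of the set $\IQ$, and by \textsc{Calvert}, \textsc{Kramer}, and \textsc{Miller} \cite{CKM}. Their intermediate degrees belong to sets of algebraic numbers and are told apart by degrees of field extensions. Such arguments do not separate two Julia sets.

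\medskip
We show that, for a large class of maps, the degree of a Julia set is a known invariant of the dynamics. There is one obvious way of reducing $J_f$ to $J_g$: if a rational function $h$ satisfies $h\circ f^m=g^n\circ h$, then ask whether $h(z)\in J_g$. Our main result says that, up to complex conjugation, this single query is all that helps. Neither real constants nor any number of adaptive queries yield further reductions. The result covers semi-hyperbolic oracles; we do not obtain it for all rational maps.

\medskip
Section~\ref{secModel} fixes notation and lists the facts we quote. Section~\ref{secMain} states and proves the classification. Its core is Section~\ref{secLine}, which shows that two infinitesimal translates of one Julia set inside another force a whole line of translates. Section~\ref{secMore} treats quadratic polynomials and Post's Problem, and records what remains open.

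\subsection{Related Work}
\textsc{Chong} \cite{Chong} studied a positive reducibility for interiors of filled Julia sets. The results of \textsc{Braverman} and \textsc{Yampolsky} \cite{BY} concern approximation by Turing machines, which is a different notion.

Local isomorphisms between Julia sets were investigated by \textsc{Levin} \cite{Levin}, by \textsc{Dujardin}, \textsc{Favre}, and \textsc{Gauthier} \cite{DFG}, and by \textsc{Ji} and \textsc{Xie} \cite{JX}. Their hypotheses include a local \emph{equality} $\varphi^{-1}(J_g)=J_f$, or a corresponding property of measures. A machine asking several queries provides only an \emph{inclusion} $\varphi(J_f\cap U)\subseteq J_g$, where $\varphi$ need be neither conformal nor of full rank. From \cite{Levin,DFG} we take the plan of renormalizing at a repelling point and showing that the renormalizations repeat. The local symmetries of Section~\ref{secAux} appear in \cite{EvS}.

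Inclusions between self-similar sets are the subject of a conjecture of \textsc{Feng}, \textsc{Huang}, and \textsc{Rao} \cite{FHR}; see also \cite{Shmerkin,Wu}. The idea of magnifying a family of embeddings until its members differ by translations is due to \textsc{Algom}, \textsc{Hochman}, and \textsc{Wu} \cite{AHW}. That repeated sums of sets of positive dimension create long progressions underlies \textsc{Hochman}'s inverse theorem \cite{Hochman}. We also use a pruning of trees familiar from \textsc{Bourgain} \cite{Bourgain}. None of the theorems of these papers on fractal sets is needed below.

\subsection{The BSS Model and Julia Sets}\label{secModel}
A BSS machine performs exact arithmetic and sign tests on real numbers and may use finitely many real constants \cite{BSS,BCSS}. We write $A\preceq B$ if such a machine decides $A$ with oracle $B$, and $A\equiv B$ if also $B\preceq A$. The real Halting Problem is denoted by $\IH$.

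We identify $\IC$ with $\IR^2$ and write $\ID$ for the unit disc. A \emph{real-rational} map is a pair of real rational functions of $\operatorname{Re}z$ and $\operatorname{Im}z$. Throughout, $f$ and $g$ are rational maps of degree at least two, and $f^n$ is the $n$-th iterate. As a decision problem, the Julia set $J_f$ means $J_f\cap\IC$. M\"obius conjugation does not change its degree. So we assume $\infty\notin J_f$ whenever $J_f$ is not the sphere, and likewise for $g$.

\begin{definition}
\begin{itemize}
\item[a)] $J_f$ is \emph{trivial} if it is the sphere, a circle, or a circular arc. Lines count as circles.
\item[b)] $g$ is \emph{semi-hyperbolic} if it has no parabolic cycle and no recurrent critical point in $J_g$.
\item[c)] We write $f\to g$ if $h\circ f^m=g^n\circ h$ for some $m,n\geq1$ and some non-constant $h$ which is a rational function or the complex conjugate of one.
\end{itemize}
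\end{definition}
Trivial Julia sets are decidable. The others are not, as the proof of Theorem~\ref{thMain} will show again.

We use the basic theory \cite{Milnor} freely. In particular, $J_f$ is perfect and completely invariant, and it is nowhere dense unless it is the sphere. The repelling periodic points are dense in $J_f$, and so are the iterated preimages of any of its points. Every non-empty relatively open subset of $J_f$ is mapped onto $J_f$ by some iterate. Hence a non-trivial Julia set contained in a circle is totally disconnected. Beyond this we need three published results.

\begin{fact}\label{fact}
\begin{itemize}
\item[a)] {\rm\cite{EvS}} If a non-empty relatively open subset of $J_f$ lies in a smooth curve, then $J_f$ lies in a circle.
\item[b)] {\rm\cite{Ritt}} Let $\Psi$ be a non-constant meromorphic function on $\IC$ with $\Psi(\lambda z)=f(\Psi(z))$, where $|\lambda|>1$. If $\Psi$ is periodic, then $f$ is a Latt\`es map or is conjugate to $z^{\pm d}$ or, up to sign, to a Chebyshev polynomial. In particular $J_f$ is trivial.
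\item[c)] {\rm\cite{Mane,CJY}} Let $g$ be semi-hyperbolic and $\infty\notin J_g$. There is a number $D$ such that, for all small $\delta>0$, all $x\in J_g$ and all $m\geq0$, every component of $g^{-m}(\{|z-x|<\delta\})$ is a simply connected domain in $\IC$ on which $g^m$ has degree at most $D$.
\end{itemize}
\end{fact}

\section{Classification of Julia Sets by Relative Decidability}\label{secMain}
\begin{theorem}\label{thMain}
Let $J_f$ be non-trivial and let $g$ be semi-hyperbolic. Assume that
\begin{equation}\tag{$*$}
J_f \text{ is not totally disconnected, or } J_g \text{ contains no analytic arc.}
\end{equation}
Then $J_f\preceq J_g$ holds if and only if $f\to g$.
\end{theorem}
For the degrees themselves no side condition is needed.
\begin{theorem}\label{thDegrees}
Let $f$ and $g$ be semi-hyperbolic with non-trivial Julia sets. Then $J_f\equiv J_g$ holds if and only if $f\to g$ and $g\to f$.
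\end{theorem}

\subsection{Deciding $J_f$ by Means of a $J_g$--Oracle}
\begin{lemma}\label{lemEasy}
If $f\to g$ by means of $h$, then $J_f=h^{-1}(J_g)$, and $J_f\preceq J_g$.
\end{lemma}
\begin{proof}
The map $h$ is open and finite, and $h\circ f^{mk}=g^{nk}\circ h$ for all $k$. So the iterates of $f$ are normal near $z$ exactly when those of $g$ are normal near $h(z)$. A machine treats the finitely many poles of $h$ separately and otherwise queries $h(z)$. \qed
\end{proof}
The next lemma describes what an arbitrary reduction looks like locally. It is the only point at which machines enter the proof of Theorem~\ref{thMain}.

\begin{lemma}\label{lemLocal}
Let $A,B\subseteq\IC$ be closed, $A\neq\emptyset$, and $A\preceq B$. There are an open disc $U$ centered at a point of $A$, real polynomials $q_1,\dots,q_r$, and real-rational maps $\varphi_1,\dots,\varphi_k:U\to\IC$, with $r,k\geq0$, such that
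\begin{equation}\label{eqLocal}
A\cap U=\{z\in U:\ q_j(z)=0 \text{ for all } j,\ \ \varphi_i(z)\in B\text{ for all }i\}\enspace.
\end{equation}
\end{lemma}
\begin{proof}
Let a computation path record the sign $-,0,+$ of each tested value and each oracle answer. Along a path, all registers hold rational functions of the input. Non-vanishing of denominators, strict signs, and negative oracle answers are open conditions. The remaining conditions are relatively closed and have the form shown in \eqref{eqLocal}. So the set of inputs following a given path is locally closed, hence an $F_\sigma$.

The countably many accepting path sets have union $A$. By Baire's theorem, one of them contains $A\cap U$ for a disc $U$ centered in $A$. Shrink $U$ until the open conditions of this path hold throughout $U$. \qed
\end{proof}

\subsection{Some Auxiliary Results from Dynamics}\label{secAux}
From now until the end of Section~\ref{secRigid}, $J_f$ is non-trivial, $g$ is semi-hyperbolic, and $J:=J_g$ is not the sphere. We first consider the oracle.

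\begin{lemma}\label{lemFamily}
There are $r_0>0$ and a compact family $\calF$ of non-constant holomorphic maps $\ID\to\IC$ with the following property. For all $z\in J$ and $0<|a|<r_0$ there is an $m\geq 0$ such that $\zeta\mapsto g^m(z+a\zeta)$ belongs to $\calF$.
\end{lemma}
\begin{proof}
Take $\delta$ as in Fact~\ref{fact}c), so small that $g$ has a Lipschitz constant $\Lambda>1$ on all discs of radius $\delta$ centered in $J$. Let $W_m\ni z$ be the component of the preimage under $g^m$ of the disc of radius $\delta$ about $g^m(z)$. Let $\psi_m:\ID\to W_m$ be a Riemann map with $\psi_m(0)=z$, and put $\rho_m=|\psi_m'(0)|$. Then
$g^m\circ\psi_m=g^m(z)+\delta B_m$, where $B_m$ is a Blaschke product of degree at most $D$ with $B_m(0)=0$.

By Schwarz' lemma, $W_{m+1}\supseteq\psi_m(\Lambda^{-1}\ID)$, so $\rho_{m+1}\geq\rho_m/\Lambda$. Moreover $\rho_0=\delta$ and $\inf\rho_m=0$; otherwise Koebe's theorem would make the iterates bounded near $z\in J$. For $|a|<r_0:=\delta/8$ we can thus choose $m$ with $8|a|\leq\rho_m<8\Lambda|a|$.

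By Koebe's theorem, $\chi(\zeta)=\psi_m^{-1}(z+a\zeta)$ is defined on $\ID$. It satisfies $\chi(0)=0$ and $|\chi'(0)|>1/(8\Lambda)$. Neither such maps $\chi$ nor the products $B_m$ have constant limits. Let $\calF$ be the closure of the bounded family of all maps $g^m(z)+\delta B_m\circ\chi$ so obtained. \qed
\end{proof}

We now turn to $f$. Call a repelling periodic point \emph{good} if it is not on the forward orbit of a critical point. This excludes only finitely many cycles, so good points are dense in $J_f$. Fix a good point $p$, an iterate $F$ of $f$ fixing it, and $\lambda=F'(p)$. Let $\Psi$ be the Poincar\'e function: it is meromorphic on $\IC$, and
\[\Psi(0)=p,\qquad\Psi'(0)\neq0,\qquad\Psi(\lambda z)=F(\Psi(z))\enspace.\]
The closed set $K:=\Psi^{-1}(J_f)$ satisfies $\lambda K=K$. A \emph{symmetry} is a univalent map $s$ on a disc $\Delta$ centered at $0$ with $s(K\cap\Delta)\subseteq K$. Let $H\subseteq K$ be the set of all values $s(0)$ of symmetries. Clearly $\lambda H=H$.

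\begin{lemma}\label{lemK}
\begin{itemize}
\item[a)] $H$ is dense in $K$, and there is a non-affine symmetry $\tau$ with $\Psi\circ\tau=\Psi$.
\item[b)] Suppose $J_f$ lies in no circle. If a real-analytic function on a domain $U$ meeting $J_f$ vanishes on $J_f\cap U$, then it vanishes identically.
\item[c)] Suppose $J_f$ is not totally disconnected. For every real-linear $\ell:\IC\to\IR$, $\ell\neq0$, there is a continuum in $K$ on which $\ell$ is not constant.
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $\Psi(x)=p$. Since $\Psi(z)=F^n(\Psi(\lambda^{-n}z))$ and $p$ is good, $\Psi'(x)\neq0$. Hence there is a symmetry $s$ with $s(0)=x$ and $\Psi\circ s=\Psi$. So $H$ contains $\bigcup_n\lambda^{-n}\Psi^{-1}(p)$. This is the preimage under $\Psi$ of the backward $F$-orbit of $p$, and it is dense in $K$.

The map $\Psi$ attains every point of $J_f$, including a preimage of $p$ under $F$ other than $p$. So we may take $x\neq0$; let $\tau$ be the corresponding symmetry. Suppose $\tau(z)=az+x$. Then $\Psi$ is invariant under $\tau$ on all of $\IC$, and also under $\lambda\tau(z/\lambda)=az+\lambda x$. So $\Psi$ has the period $(\lambda-1)x$, contrary to Fact~\ref{fact}b).

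b) Otherwise take a point of $J_f\cap U$ at which the function vanishes to the least order. Some partial derivative (possibly of order zero) then vanishes on $J_f\cap U$ and has non-zero gradient at this point. This contradicts Fact~\ref{fact}a).

c) $J_f$ lies in no circle, and $K$ contains a non-degenerate continuum $Q$. Suppose all such continua are segments parallel to $\ker\ell$. For any symmetry $s$ and large $n$, this applies to both $\lambda^{-n}Q$ and $s(\lambda^{-n}Q)$. Taking difference quotients shows that $s'(0)$ is real. Apply this to $s$ and $\tau\circ s$, where $x=s(0)\in H$ is small. It follows that $\tau'(x)$ is real. By a) and b), $\operatorname{Im}\tau'$ vanishes identically. So $\tau$ is affine, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lemZoom}
Let $s_n$ be symmetries on a common disc, and let $\rho_n>0$ satisfy $\rho_n/|s_n'(0)|\to0$. After passing to a subsequence, there is a $\gamma\neq0$ such that every point of $\gamma K$ is a limit of points of the sets $(K-s_n(0))/\rho_n$.
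\end{lemma}
\begin{proof}
Choose integers $k_n\to\infty$ such that $s_n'(0)\lambda^{-k_n}/\rho_n$ has modulus in $[1,|\lambda|]$. Let $\gamma$ be a subsequential limit of these numbers. For $x\in K$, Koebe's distortion theorem gives $(s_n(\lambda^{-k_n}x)-s_n(0))/\rho_n\to\gamma x$. \qed
\end{proof}

\subsection{Two Translates Force a Line}\label{secLine}
\begin{definition}
A set $X\subseteq\IC$ is \emph{inscribed} if for every finite $X_0\subseteq X$ and every $\varepsilon>0$ there are $a,z\in\IC$ with $0<|a|<\varepsilon$ and
$\operatorname{dist}(z+ax,J)<\varepsilon|a|$ for all $x\in X_0$.
\end{definition}
Subsets and complex affine images of inscribed sets are inscribed. So is any set all of whose points are limits of points of inscribed sets $X_n$.

\begin{lemma}\label{lemModel}
If $X\ni0$ is inscribed, then $\Phi(X\cap\ID)\subseteq J$ for some $\Phi\in\calF$. Hence no inscribed set has interior, and if a line is inscribed, then $J$ contains an analytic arc.
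\end{lemma}
\begin{proof}
Exhaust a countable dense subset of $X$ by finite sets containing $0$, and let $\varepsilon\to0$. Moving $z_n$ by $o(|a_n|)$, we obtain $z_n\in J$ and $a_n\to0$ such that $\operatorname{dist}(z_n+a_nx,J)=o(|a_n|)$ for every $x\in X$. Let $\Phi$ be a limit of the maps $g^{m_n}(z_n+a_n\zeta)$ provided by Lemma~\ref{lemFamily}. Since $J$ is closed and invariant, $\Phi(X\cap\ID)\subseteq J$. \qed
\end{proof}

Fix a non-zero real-linear map $L:\IC\to\IC$. Assume that $L$ is invertible or that $J_f$ lies in no circle. Choose $d_1,d_2\in H\setminus\{0\}$. If $J_f$ lies in no circle, choose them linearly independent over $\IR$, as Lemma~\ref{lemK} permits. In either case there is a $\kappa>0$ with
\begin{equation}\label{eqKappa}
\max\big(|L(ad_1)|,|L(ad_2)|\big)\geq\kappa|a|\qquad\text{for all }a\in\IC\enspace.
\end{equation}

Put $X_c=L(cK)$ for $c\neq0$. Call a non-empty set $Z\subseteq\IC$ \emph{admissible} if $X_c+Z$ is inscribed for some $c$. As $\lambda K=K$, we can always take $1\leq|c|\leq|\lambda|$. Therefore admissibility passes to limits. It also passes to non-empty subsets, translates, and positive real multiples. Limits of sets are meant in the sense of Kuratowski; every sequence of sets containing $0$ has a convergent subsequence.

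The non-linearity of $f$ enters through the following lemma.

\begin{lemma}\label{lemGroup}
There is a $\theta\in\IC\setminus\{0\}$ such that, whenever $X_c+Z$ is inscribed, so is $X_{ce^{t\theta}}+Z$ for every $t\in\IR$.
\end{lemma}
\begin{proof}
Let $G$ consist of those $\gamma\in\IC^*$ for which $X_{c\gamma}+Z$ is inscribed whenever $X_c+Z$ is. This is a closed semigroup containing $\lambda^{\pm1}$. Since $\IC^*/\lambda^{\mathbb Z}$ is compact, $G$ is a group.

For a symmetry $s$ and $x\in K$ we have
$\lambda^ns(\lambda^{-n}x)-\lambda^ns(0)\to s'(0)x$. So the points of $s'(0)K$ are limits of points of translates of $K$, and $s'(0)\in G$. Applied to $s$ and $\tau\circ s$, this gives $\tau'(x)\in G$ for all small $x\in H$. As $H$ accumulates at $0$ and $\tau'$ is not constant, $G$ is not discrete. Hence it contains a one-parameter subgroup. \qed
\end{proof}

\begin{proposition}\label{propLine}
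If some set of two points is admissible, then some line is admissible.
\end{proposition}
We shall measure how many independent translations an admissible set offers per scale. Starting from an almost optimal set, Lemma~\ref{lemGroup} produces further translations at a positive fraction of all scales.

\begin{proof}
Suppose that no line is admissible.

\smallskip\noindent\emph{Step 1: Weights.}
Put $b=8^{12}$. A vector $v$ has \emph{scale} $j$ if $b^{-j-1}\leq|v|\leq2b^{-j}$. For $Z\neq\emptyset$, let $w_Z(j)$ be the supremum of all $k\geq0$ with this property: for every $z\in Z$ there are vectors $v_1,\dots,v_k$ of scale $j$ such that
\[z+\sum_{i\in I}v_i\in Z\qquad\text{for all }I\subseteq\{1,\dots,k\}\enspace.\]
Then $w_{Z+Y}\geq w_Z+w_Y$ and $w_{b^iZ}(j)=w_Z(i+j)$. If $Z_n\to Z$, then $w_Z(j)\geq\limsup_n w_{Z_n}(j)$.

The weights of admissible sets are bounded by a constant. Otherwise, after translating and rescaling, admissible sets would contain all subset sums of arbitrarily many vectors of scale $0$. For any $M$, some $M$ of these vectors are arbitrarily close to each other. In the limit, a progression $\{0,v,\dots,Mv\}$ with $v\neq0$ is admissible. Center it at $0$, rescale it to spacing $M^{-1/2}$, and let $M\to\infty$. This yields an admissible line.

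Let $W(n)$ be the maximum of $\sum_{j=1}^nw_Z(j)$ over all admissible $Z$. The function $W$ is subadditive, so
\[\beta:=\lim_n W(n)/n=\inf_n W(n)/n\]
exists. In what follows $n$ is large, and implied constants do not depend on $n$.

\smallskip\noindent\emph{Step 2: An almost optimal set.}
There are an integer $l\in[n/4,n/2]$, an admissible $Z\ni0$, and a vector $V\in Z$ of scale $l$, such that
\begin{equation}\label{eqOptimal}
\sum_{j=1}^{2l}w_Z(j)\geq2l\beta-o(n)\enspace.
\end{equation}
If $\beta=0$, rescale the given set of two points. If $\beta>0$, take $Z\ni0$ attaining $W(n)\geq\beta n$. We have $W(k)\leq\beta k+o(n)$ uniformly for $k\leq n$. So the sum of $w_Z$ over any interval $I\subseteq[1,n]$ is at least $\beta|I|-o(n)$. This gives \eqref{eqOptimal}, and also some $l\in[n/4,n/2]$ with $w_Z(l)\geq1$. Put $\eta=b^{-l}$.

\smallskip\noindent\emph{Step 3: Many different values.}
Let $X_c+Z$ be inscribed with $1\leq|c|\leq|\lambda|$, and put $c_t=ce^{t\theta}$ for $0\leq t\leq1$. These numbers lie in a compact set $A\subset\IC^*$ independent of $n$. By Lemmas~\ref{lemGroup} and~\ref{lemModel} there are maps $\Phi_t\in\calF$ with
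\begin{equation}\label{eqModels}
\Phi_t\big((X_{c_t}+Z)\cap\ID\big)\subseteq J\enspace.
\end{equation}

We must stay away from critical points. Given $\Phi\in\calF$ and $c'\in A$, \eqref{eqKappa} provides arbitrarily small points $x=\lambda^{-k}d_i\in H$ with $\Phi'(L(c'x))\neq0$. By compactness of $\calF\times A$ there are a finite set $H_0\subset H$ and a $\kappa_1>0$, both independent of $n$, with two properties. First, $|L(c'x)|<1/4$ for all $x\in H_0$ and $c'\in A$. Second, for each $t$ some $x\in H_0$ has $|\Phi_t'(L(c_tx))|\geq\kappa_1$. Fix once and for all a symmetry at each point of $H_0$, and symmetries $s_1,s_2$ with $s_i(0)=d_i$.

Let $t$ range over the multiples of $C\eta$ in $[0,1]$, for a large constant $C$ specified below. The pigeonhole principle gives a set $T$ of $\Omega(\eta^{-1}n^{-3})$ such parameters, a point $x\in H_0$, and numbers $t_*\in T$ and $\alpha\in\IC$ with $\kappa_1\leq|\alpha|=O(1)$, such that
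\begin{equation}\label{eqClass}
|t-t_*|\leq1/n\quad\text{and}\quad|\Phi_t'(L(c_tx))-\alpha|\leq1/n\qquad\text{for all }t\in T\enspace.
\end{equation}
Let $s$ be the symmetry with $s(0)=x$, and choose $k$ with $\eta\leq|\lambda|^{-k}<|\lambda|\eta$. By \eqref{eqKappa}, one of the two vectors $u=s'(0)\lambda^{-k}d_\iota$, $\iota\in\{1,2\}$, satisfies $|L(\theta c_{t_*}u)|=\Omega(\eta)$. Since $\frac{d}{dt}L(c_tu)=L(\theta c_tu)$, it follows that
\begin{equation}\label{eqMove}
|L(c_tu)-L(c_{t'}u)|=\Omega(\eta\,|t-t'|)\qquad\text{for }t,t'\in T\enspace.
\end{equation}
The point $x'=s(\lambda^{-k}d_\iota)$ lies in $K$ and equals $x+u+O(\eta^2)$. Consider the values
\[P_t=\Phi_t(L(c_tx)),\qquad Q_t=\Phi_t(L(c_tx')),\qquad R_t=\Phi_t(L(c_tx)+V)\enspace.\]
The second derivatives of the maps in $\calF$ are uniformly bounded on $\frac12\ID$. Hence $|R_t-P_t|=\Theta(\eta)$, and
\[\frac{Q_t-P_t}{R_t-P_t}=\frac{L(c_tu)}{V}+O(\eta)\enspace.\]
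If the triples for $t$ and $t'$ differ by $O(\eta^2)$, then these quotients differ by $O(\eta)$, and \eqref{eqMove} gives $|t-t'|=O(\eta)$.

Call a half-open square of the standard grid of mesh $b^{-j}$ a \emph{$j$-square}. For $C$ large enough, the triples $(P_t,Q_t,R_t)/\alpha$ with $t\in T$ lie in pairwise distinct triples of $2l$-squares. So for one of the pairs $(x^*,z^*)\in\{(x,0),(x',0),(x,V)\}$, the points
\[y_t=\Phi_t\big(L(c_tx^*)+z^*\big)/\alpha\qquad(t\in T)\]
meet $\Omega(\eta^{-1/3}/n)$ different $2l$-squares. These points are uniformly bounded.

\smallskip\noindent\emph{Step 4: Pruning.}
Keep one $y_t$ from each of these squares. For each $j\leq 2l$, record the parities of the row and the column of the $j$-square containing a point. Keep only the points with the most frequent record. This loses a factor of at most $4^{2l}$. Now two distinct occupied $j$-squares have distance at least $b^{-j}$.

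Next run through $j=2l-1,\dots,1$. Call an occupied $j$-square \emph{branching} if it contains at least two occupied $(j+1)$-squares. Keep either all points in branching $j$-squares or all the others, whichever are more. Put $j$ into a set $S$ in the first case. Since whole $j$-squares are deleted, the finer levels are not disturbed. This loses a factor of at most $2^{2l}$.

The remaining set $Y$ has $w_Y(j)\geq1$ for all $j\in S$. Moreover $8^{2l}=b^{l/6}$, so
$\Omega(b^{l/6}/n)\leq|Y|\leq O(b^{2|S|})$. Consequently
\begin{equation}\label{eqGain}
|S|\geq l/12-o(n)\enspace.
\end{equation}

\smallskip\noindent\emph{Step 5: The weights of $Z$ and $Y$ add up.}
Fix $M$. We claim that, for large $n$ and all $i$ with $\sqrt n\leq i\leq2l$ and $|i-l|\geq\sqrt n$,
\begin{equation}\label{eqWindow}
\sum_{j=1}^M\big(w_Z(i+j)+\mathbf 1_S(i+j)\big)\leq W(M)\enspace.
\end{equation}
Suppose this fails along a sequence $n\to\infty$, and put $\rho=b^{-i}$. Then $\rho\to0$, and we may assume that $\rho/\eta$ tends to $0$ or to $\infty$. We may also assume that the summands in \eqref{eqWindow} do not depend on $n$.

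Along a subsequence there is a $\gamma\neq0$ such that each point of $\gamma K$ is a limit of points of $(K-x^*)/\rho$. If $x^*=x$, this is Lemma~\ref{lemZoom} for $s$. The same applies if $\rho/\eta\to\infty$, because then $|x'-x|=o(\rho)$. In the remaining case use the symmetry $z\mapsto s(\lambda^{-k}s_\iota(z))$. It sends $0$ to $x'$ with derivative of size $\Theta(\eta)$.

Pick $y^*\in Y$, and pass to a subsequence along which
\[c_{t_*}\to c_\infty,\qquad(Z-z^*)/\rho\to Z_\infty,\qquad(Y-y^*)/\rho\to Y_\infty\enspace.\]
Let $\xi\in K$, $z\in Z_\infty$, and $y\in Y_\infty$. Choose $x_n\in K$, $z_n\in Z$, and $t=t_n\in T$ with
\[(x_n-x^*)/\rho\to\gamma\xi,\qquad(z_n-z^*)/\rho\to z,\qquad(y_t-y^*)/\rho\to y\enspace.\]
By \eqref{eqModels}, \eqref{eqClass}, and Taylor's formula,
\[J\ni\Phi_t\big(L(c_tx_n)+z_n\big)=\alpha y^*+\alpha\rho\big(L(c_\infty\gamma\xi)+z+y\big)+o(\rho)\enspace.\]
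The numbers $\alpha y^*$ and $\alpha\rho$ do not depend on $(\xi,z,y)$. So $Z_\infty+Y_\infty$ is admissible. By Step~1, its weights at the scales $1,\dots,M$ add up to more than $W(M)$. This contradiction proves \eqref{eqWindow}.

\smallskip
Finally, cut $[1,2l]$ into blocks of length $M$. Inequality \eqref{eqWindow} applies to all blocks except some of total length $o(n)$, and weights are bounded. Together with \eqref{eqOptimal} and \eqref{eqGain} this gives
\[2l\beta+l/12\leq 2l\,W(M)/M+o(n)\enspace.\]
Hence $W(M)/M\geq\beta+1/24$ for every $M$, contrary to the definition of $\beta$. \qed
\end{proof}

\subsection{From an Inclusion to a Semiconjugacy}\label{secRigid}
\begin{proposition}\label{propRigid}
Let $\varphi$ be a real-rational map on a neighborhood $U$ of the good point $p$, with $D\varphi(p)\neq0$ and $\varphi(J_f\cap U)\subseteq J$. Assume one of the following:
\begin{itemize}
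\item[A)] $J$ contains no analytic arc; and $\varphi$ is holomorphic or $J_f$ lies in no circle.
\item[B)] $J_f$ is not totally disconnected, and $D\varphi(p)$ is invertible.
\end{itemize}
Then $f\to g$.
\end{proposition}
\begin{proof}
Put $\tilde\varphi=\varphi\circ\Psi$ and $L=D\tilde\varphi(0)$. In both cases $L$ is as required in Section~\ref{secLine}.

\smallskip\noindent\emph{Step 1: No set of two points is admissible.}
Otherwise, by Proposition~\ref{propLine}, $X_c+\Gamma$ is inscribed for some $c$ and some line $\Gamma$. In case~A) this contradicts Lemma~\ref{lemModel}. In case~B), Lemma~\ref{lemK}c) provides a continuum $Q\subseteq K$ such that $L(cQ)$ lies in no line parallel to $\Gamma$. Then $L(cQ)+\Gamma$ has interior, again contrary to Lemma~\ref{lemModel}.

\smallskip\noindent\emph{Step 2: The renormalizations repeat.}
Let $n\to\infty$ along a sequence with $(\lambda/|\lambda|)^n\to1$. Choose $m_n$ such that
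$\Phi_n(\zeta)=g^{m_n}(\varphi(p)+|\lambda|^{-n}\zeta)$ lies in $\calF$. We may assume $\Phi_n\to\Phi$. On a small disc $D_0$ about $0$, the real-analytic maps
\[h_n(z)=g^{m_n}\big(\tilde\varphi(\lambda^{-n}z)\big)=\Phi_n\big(|\lambda|^n(\tilde\varphi(\lambda^{-n}z)-\varphi(p))\big)\]
converge in $C^2$ to $h_\infty=\Phi\circ L$. All of them, and $h_\infty$, map $K\cap D_0$ into $J$. We show that $u_n=h_n-h_\infty$ vanishes identically for large $n$.

By \eqref{eqKappa} there is a point $x_0\in H\cap D_0$ with $\Phi'(Lx_0)\neq0$. Let $D_1\subset D_0$ be a closed disc about $x_0$ on which $\Phi'\circ L$ has no zero. Take symmetries $s_0,s_1,s_2$ on a common disc $\Delta$, with $s_0(0)=x_0$, $s_0(\Delta)\subseteq D_1$, and $s_i(0)=d_i$ for $i=1,2$. After shrinking $\Delta$ and choosing $N$ large, the three symmetries
\[\sigma_0(z)=\lambda^{-N}z,\qquad\sigma_1=\lambda^{-N}s_1,\qquad\sigma_2=\lambda^{-N}s_2\]
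map $\Delta$ into $\frac12\Delta$. For a finite word $\omega$, let $\sigma_\omega$ be the corresponding composition. Let $\Sigma$ be the set of all symmetries $s_0\circ\sigma_\omega$.

We claim that there is an $\varepsilon>0$ such that, for all large $n$ and all $s\in\Sigma$,
\begin{equation}\label{eqGap}
|u_n(s(0))|\leq\varepsilon|s'(0)|\quad\Longrightarrow\quad u_n(s(0))=0\enspace.
\end{equation}
Otherwise there is a sequence of pairs $(n,s)$ with $n\to\infty$ and $0<\rho:=|u_n(s(0))|=o(|s'(0)|)$. Pass to a subsequence with $s(0)\to x_\infty\in D_1$ and $u_n(s(0))/\rho\to v$, where $|v|=1$. Put $\alpha=\Phi'(Lx_\infty)\neq0$, and take $\gamma$ from Lemma~\ref{lemZoom}. For each $\xi\in K$ there are points $y=s(0)+\rho\gamma\xi+o(\rho)$ of $K$. Then $J$ contains both
\begin{align*}
h_\infty(y)&=h_\infty(s(0))+\rho\,\alpha L(\gamma\xi)+o(\rho)\qquad\text{and}\\
h_n(y)&=h_\infty(s(0))+\rho\,\big(\alpha L(\gamma\xi)+v\big)+o(\rho)\enspace.
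\end{align*}
So $\{0,v/\alpha\}$ is admissible, contrary to Step~1. This proves \eqref{eqGap}.

By Koebe's distortion theorem there is a constant $C$ such that, for $s\in\Sigma$ and $\hat s=s\circ\sigma_i$, we have $|\hat s(0)-s(0)|\leq C|\hat s'(0)|$. Let $n$ be so large that \eqref{eqGap} holds, that $|u_n(x_0)|\leq\varepsilon|s_0'(0)|$, and that $u_n$ is $\varepsilon/C$-Lipschitz on $D_1$. Induction on the length of $\omega$ now shows that $u_n\circ s_0$ vanishes on the set $K_0$ of all points $\sigma_\omega(0)$. This set contains $\lambda^{-Nj}d_i$ for all $j\geq1$ and $i=1,2$.

If $\varphi$ is holomorphic, so is $u_n$, and $u_n=0$ follows. Otherwise $d_1,d_2$ are linearly independent. Suppose that a real-analytic $u:\Delta\to\IR$, $u\neq0$, vanishes on $K_0$. Take a point $\sigma_\omega(0)$ of $K_0$ where $u$ vanishes to the least order. Some partial derivative $u^*$ of $u$ vanishes on $K_0$ and has non-zero gradient at this point. Then $u^*\circ\sigma_\omega$ vanishes on $K_0$ and has non-zero gradient at $0$. Let $j\to\infty$ with $(\lambda/|\lambda|)^{Nj}\to1$. We see that the derivative of $u^*\circ\sigma_\omega$ at $0$ annihilates $d_1$ and $d_2$, a contradiction. So $u_n=0$ in this case too.

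Comparing two large indices, we obtain $m,m'\geq0$ and $k\geq1$ with
\begin{equation}\label{eqRelation}
g^m\big(\tilde\varphi(\lambda^kz)\big)=g^{m'}\big(\tilde\varphi(z)\big)\qquad\text{near }0\enspace.
\end{equation}

\smallskip\noindent\emph{Step 3: $\varphi$ is holomorphic or antiholomorphic.}
We may replace $\varphi$ by $\bar\varphi$, and $g$ by $z\mapsto\overline{g(\bar z)}$. So assume $\partial\tilde\varphi(0)\neq0$. The quotient $\mu=\bar\partial\tilde\varphi/\partial\tilde\varphi$ is unchanged when $\tilde\varphi$ is followed by a non-constant holomorphic map. Thus \eqref{eqRelation} gives
$\mu(z)=(\lambda/\bar\lambda)^{kj}\mu(\lambda^{-kj}z)$ for small $z$ and all $j\geq0$. Letting $j\to\infty$ with $(\lambda/\bar\lambda)^{kj}\to1$ shows that $\mu$ equals a constant $\mu_0$ near $0$.

Now $\tilde\varphi$ is a quotient of two real-analytic functions on $\IC$, with denominator non-zero on $\Psi^{-1}(p)$. After clearing denominators, the identity $\bar\partial\tilde\varphi=\mu_0\,\partial\tilde\varphi$ extends to all of $\IC$. In particular it holds near $\tau(0)$. Differentiating $\tilde\varphi\circ\tau=\tilde\varphi$ then gives $\mu_0\overline{\tau'}=\mu_0\tau'$. Since $\tau$ is not affine, $\mu_0=0$.

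Hence $\varphi$ is holomorphic. On a horizontal segment it agrees with a rational function of $z$, so it is a rational function. With $h=g^m\circ\varphi$, Equation~\eqref{eqRelation} becomes $h\circ F^k=g^{m'}\circ\varphi$. Comparing degrees gives $m'>m$, and therefore $h\circ F^k=g^{m'-m}\circ h$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thMain}]
One direction is Lemma~\ref{lemEasy}. For the other, apply Lemma~\ref{lemLocal} to $A=J_f$ and $B=J_g\cap\IC$. Among all representations \eqref{eqLocal}, choose one with $k$ minimal. If $J_g$ is decidable, and in particular if it is the sphere, then $k=0$. Both cases below show that $k=0$ is impossible. So $J_f$ is undecidable, and we may assume that $J=J_g$ is not the sphere.

\smallskip
Suppose first that $J_f$ lies in a circle, which we may take to be the real line. Then $J_f$ is totally disconnected. The $q_j$ vanish on the infinite set $J_f\cap U$, hence on $\IR\cap U$. As $J_f$ contains no interval, some $\varphi_i$ is non-constant on $\IR\cap U$. Its restriction to $\IR\cap U$ extends to a complex rational function $\varphi$, and $\varphi(J_f\cap U)\subseteq J$. Choose a good point $p\in U$ with $\varphi'(p)\neq0$. By $(*)$, case~A) of Proposition~\ref{propRigid} applies.

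\smallskip
Now suppose that $J_f$ lies in no circle. By Lemma~\ref{lemK}b), all $q_j$ are zero. Since $J_f$ has no interior, $k\geq1$. Put $\varphi=\varphi_1$. By minimality of $k$,
\begin{equation}\label{eqMinimal}
\varphi\text{ maps no open subset of $U$ that meets $J_f$ into }J\enspace.
\end{equation}
In particular $\varphi$ is not constant. By Lemma~\ref{lemK}b), there is a good point $p\in U$ at which $D\varphi$ attains its maximal rank. If $J$ contains no analytic arc, case~A) applies.

Otherwise $J_f$ is not totally disconnected, by $(*)$. Case~B) then applies unless the rank is one. In that event $\varphi\circ\Psi=\chi\circ\pi$ near $0$, where $\pi$ is a real-valued submersion with $\pi(0)=0$ and $\chi$ parametrizes an arc. Lemma~\ref{lemK}c) gives a continuum $Q\subseteq K$ on which $D\pi(0)$ is not constant. Along a sequence with $(\lambda/|\lambda|)^n\to1$ we have $|\lambda|^n\pi(\lambda^{-n}z)\to D\pi(0)z$. So for some large $n$ the set $\pi(\lambda^{-n}Q)$ contains an open interval $I$, and $\chi(I)\subseteq J$. The open set $\Psi(\pi^{-1}(I))$ now violates \eqref{eqMinimal}. \qed
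\end{proof}

\begin{proof}[of Theorem~\ref{thDegrees}]
Let $J_f\equiv J_g$. By Theorem~\ref{thMain} it suffices to verify $(*)$ for both orders of $f$ and $g$. Suppose that $J_f$ is totally disconnected and $J_g$ contains an analytic arc. Then $(*)$ holds with $f$ and $g$ exchanged, so $g\to f$. By Lemma~\ref{lemEasy}, the semiconjugacy maps the arc onto a non-degenerate continuum in $J_f$. This is impossible. The other order is symmetric, and the converse is Lemma~\ref{lemEasy}. \qed
\end{proof}

\section{Natural Intermediate and Incomparable Degrees}\label{secMore}
\subsection{Julia Sets and Post's Problem}
Let $\IA$ be the set of real algebraic numbers. The following observation needs no hyperbolicity. It places Julia sets beside the examples of \cite{MZ}.

\begin{proposition}\label{propPost}
Let $J_f$ be non-trivial. Its complement is semi-decidable, and $J_f$ is incomparable with both $\IQ$ and $\IA$. In particular, its degree lies strictly between that of the decidable sets and that of $\IH$.
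\end{proposition}
\begin{proof}
The complement is a union of rational discs, a list of which can be stored in the digits of one constant. Since $\IQ\preceq\IA$ \cite{MZ}, it remains to exclude $\IQ\preceq J_f$ and $J_f\preceq\IA$.

With the closed oracle $J_f$, all path sets are $F_\sigma$, as in Lemma~\ref{lemLocal}. For inputs from $\IR$, one of them contains an interval. So the machine does not decide $\IQ$.

Next consider a machine with oracle $\IA$. Let $E=\IC$, or $E=\IR$ if $J_f$ lies in a circle, which we then move to $\IR$. Call a point of $E$ generic if its two coordinates (respectively, its one coordinate) are algebraically independent over the machine constants. The set $J_f$ contains a generic point $z$. This follows from Baire's theorem and Lemma~\ref{lemK}b) in the first case, and from uncountability in the second. At generic points, every non-constant function computed by the machine takes a transcendental value. So all generic points near $z$ follow the path of $z$. Some of them lie outside $J_f$, because $J_f$ is nowhere dense in $E$. \qed
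\end{proof}

\subsection{Quadratic Polynomials}
Let $f_c(z)=z^2+c$, with Julia set $J_c$. Classically, $J_c$ is trivial exactly for $c\in\{0,-2\}$. It is connected if $c$ lies in the Mandelbrot set $\mathcal M$, and a Cantor set otherwise. The next lemma is a known type of statement in Ritt's theory of polynomial decompositions; we include a direct proof.

\begin{lemma}\label{lemQuad}
For $c,c'\notin\{0,-2\}$, we have $f_c\to f_{c'}$ if and only if $c'\in\{c,\bar c\}$.
\end{lemma}
\begin{proof}
Sufficiency is clear. Put $f=f_c$ and $g=f_{c'}$. After conjugating $c'$ if necessary, let $h$ be a rational function of least degree $k\geq1$ with $h\circ f^m=g^n\circ h$. Degrees give $m=n$. The finite set $h^{-1}(\infty)$ is completely invariant under $f^n$. As $c\neq0$, it equals $\{\infty\}$. So $h$ is a polynomial.

The polynomials $h(-z)$ and $(-1)^kh(z)$ have the same leading term and the same composite with $g^n$. Hence they are equal. If $k$ were even, we could write $h=h_1\circ f$, and $h_1$ would be a semiconjugacy of smaller degree. So $h$ is odd, say $h(z)=zR(z^2)$.

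The even polynomial $g\circ h$ can be written as $h_2\circ f$. Then $h_2$ is again a semiconjugacy of degree $k$, hence odd. Repeating this gives $g\circ h_2=h_3\circ f$. From the definition of $h_2$ and its oddness,
\[h_2(z)-c'=(z-c)\,R(z-c)^2,\qquad h_2(z)+c'=(z+c)\,R(-z-c)^2\enspace.\]
Since $c'\neq0$, the factors $R(z-c)$ and $R(-z-c)$ are coprime. They account for all $k-1$ critical points of $h_2$.

Suppose $k\geq3$. Then the finite critical values of $h_2$ are exactly $\pm c'$. The same holds for $h_3$, and $h_3(c)=c'$. So $h_3\circ f=g\circ h_2$ has only the finite critical values $\pm c'$, among which is $g(c')$. Thus $c'^2+c'=\pm c'$, contrary to $c'\notin\{0,-2\}$.

Therefore $h(z)=az$. Oddness of $h_2$ gives $h_2(z)=a^2z$ and $c'=a^2c$. Oddness of $h_3$ gives $c'=a^4c$. Hence $c'=c$. \qed
\end{proof}
Theorems~\ref{thMain} and~\ref{thDegrees} now yield

\begin{corollary}
Let $c,c'\notin\{0,-2\}$, and let $f_{c'}$ be semi-hyperbolic.
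\begin{itemize}
\item[a)] If $c\in\mathcal M$ or $c'\notin\mathcal M$, then $J_c\preceq J_{c'}$ if and only if $c'\in\{c,\bar c\}$.
\item[b)] If $f_c$ is semi-hyperbolic as well, then $J_c\equiv J_{c'}$ if and only if $c'\in\{c,\bar c\}$.
\end{itemize}
\end{corollary}
For instance, the sets $J_c$ with $0<c<1/4$ are mutually homeomorphic Jordan curves. Their degrees are pairwise incomparable, and by Proposition~\ref{propPost} each of them solves Post's Problem. The basilica $J_{-1}$ and the dendrite $J_i$ are incomparable with all of them and with each other.

\subsection{Some Open Problems}
If $(*)$ fails, then $f\to g$ is impossible. Our argument does not exclude a reduction in this case, because an admissible line no longer leads to a contradiction.
\begin{myproblem}
Can a totally disconnected Julia set be decided relative to a semi-hyperbolic Julia set that contains an analytic arc?
\end{myproblem}
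Semi-hyperbolicity was used only for the compact family of Lemma~\ref{lemFamily}. We have no substitute for it in general.
\begin{myproblem}
Does Theorem~\ref{thDegrees} hold for all rational maps? Is any non-trivial Julia set decidable relative to the Mandelbrot set?
\end{myproblem}

\section{Conclusion}
We have identified the BSS degrees of the undecidable semi-hyperbolic Julia sets with the classes of mutual semiconjugacy. In the range of Theorem~\ref{thMain}, whenever a Turing reduction exists, a single query suffices. Within the quadratic family, the degree of such a set determines its parameter up to complex conjugation.

The intermediate degrees of \cite{MZ,CKM} are separated by field theory. Those found here are separated by geometry: Baire's theorem turns an algorithm into a local inclusion of one fractal in another, and non-linearity forces this inclusion to respect the dynamics.

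\end{document}
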